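\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\allowdisplaybreaks
\begin{document}

\title{Stability of dark quantum droplets and solitary waves in two-component beyond-mean-field condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Dark solitons in a liquid-forming Bose mixture are usually described by a single cubic-quadratic Schr\"odinger equation, which locks the two components together. We lift this constraint and determine analytically which of these excitations are stable in the symmetric one-dimensional mixture. A moving soliton is nonlinearly stable if its effective mass is negative and the spin stiffness exceeds a velocity-dependent threshold. It has an exponentially growing mode if either inequality is reversed. Above the equilibrium density of the liquid, the second condition defines a unique critical velocity, which we bound from both sides and obtain in closed form in the mean-field limit. Every stationary dark soliton and dark quantum droplet is unstable, and we derive the growth rate for wide droplets. Finally we classify the sign of the effective mass at all densities. It is positive in a window of velocities just above the equilibrium density, where the solitons of the single-component equation had been reported to be always stable.
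\end{abstract}

\maketitle

\section{Introduction}

A liquid holds itself together through a balance of attractive and repulsive forces. In ultracold Bose gases one side of this balance can be supplied by quantum fluctuations, through the Lee-Huang-Yang (LHY) energy \cite{lee,petrov15}. The resulting quantum droplets have been observed in dipolar gases \cite{schmitt} and in binary mixtures \cite{cabrera,semeghini}. In one dimension the LHY term is attractive and competes with a weak mean-field repulsion \cite{petrov16,astra}.

Dark solitons are among the most accessible nonlinear excitations of a condensate \cite{becker,weller}, and several groups have asked how this competition changes them. Edmonds \cite{edmonds} identified the criterion for their existence in the beyond-mean-field mixture. He showed that the stationary soliton widens into a \emph{dark quantum droplet} as the background density approaches the equilibrium density $n_{\rm eq}$ of the liquid, and computed negative effective masses for the moving solutions. Kinks, bubbles and trapped solitons were studied in Refs.~\cite{shukla,kats1,kats2}, and the stability of kinks is treated rigorously in Ref.~\cite{holmer}. The most complete picture for moving solitons is due to Kopyci\'nski \emph{et al.} \cite{kop}. They concluded numerically that all solitons are stable above $n_{\rm eq}$, and that below $n_{\rm eq}$ there is a critical velocity which tends to zero at $n_{\rm eq}$.

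These studies describe the condensate by one wave function, so they exclude perturbations in which the two components move against each other. Such spin perturbations are known to matter for solitons at or near rest. Morera \emph{et al.} \cite{morera} showed, perturbatively and in mean-field theory, that slow dark solitons in different components repel when the intercomponent interaction is attractive. Kartashov \emph{et al.} \cite{kartashov} found numerically that stationary holes in LHY mixtures with unequal intracomponent couplings can break into two grey solitons, except close to the kink limit. A similar breakup was recently seen in a cubic-quartic model \cite{otajonov}. To our knowledge, the stability of the moving solitons in the two-component system has not been determined.

In this work we solve that problem for the symmetric mixture. We obtain a sharp criterion that covers both density and spin perturbations, and evaluate it over the full range of densities and velocities. The outcome, collected in Table~\ref{tab}, differs from the single-component picture. There is a nonzero minimum velocity for stability at every density, and the dark quantum droplet has a finite lifetime. The analysis also corrects both conclusions of Ref.~\cite{kop} in a narrow range of densities around $n_{\rm eq}$. All results are analytical.

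Section~\ref{sec:model} introduces the model and its solitary waves. Section~\ref{sec:stab} gives the stability criterion and then treats the spin threshold, the effective mass and the dark quantum droplet in turn. Section~\ref{sec:sum} is a summary, and the appendices complete the proofs.

\section{\label{sec:model}Beyond-mean-field model}

We consider atoms of mass $m$ with one-dimensional couplings $g_{\up\up}=g_{\dn\dn}=g>0$ and $g_{\up\dn}<0$, such that $\delta g=g+g_{\up\dn}>0$. The interaction energy density is \cite{petrov16,edmonds}
\begin{equation}
E_{\rm 1D}=\frac g2(n_\up-n_\dn)^2+\frac{\delta g}{4}(n_\up+n_\dn)^2-\frac{2\sqrt m}{3\pi\hbar}g^{3/2}(n_\up+n_\dn)^{3/2}.
\end{equation}
Each component has background density $n_0$. We measure densities in units of $n_0$, lengths in $\hbar/\sqrt{mn_0\delta g}$ and times in $\hbar/n_0\delta g$. With $n_j=|\psi_j|^2$, $\bar n=(n_\up+n_\dn)/2$ and $s=(n_\up-n_\dn)/2$, the equations of motion are
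\begin{equation}\label{eq:model}
i\partial_t\psi_{\up,\dn}=\Big[-\tfrac12\partial_x^2+f(\bar n)-f(1)\pm Gs\Big]\psi_{\up,\dn},\qquad f(n)=n-\tfrac32\beta\sqrt n .
\end{equation}
They contain two parameters,
\begin{equation}
\beta=\sqrt{\frac{n_{\rm eq}}{n_0}},\qquad G=\frac{2g}{\delta g},\qquad\text{where}\quad n_{\rm eq}=\frac{8mg^3}{9\pi^2\hbar^2\delta g^2}.
\end{equation}
We call $G$ the spin stiffness. If the mean-field energy is kept exactly, rather than to leading order in $\delta g/g$, then $G=(g-g_{\up\dn})/(g+g_{\up\dn})$. In either case $G>1$, which we assume throughout. The speed of density sound is $c=(1-3\beta/4)^{1/2}$, so a stable background requires $0\le\beta<4/3$. The value $\beta=0$ gives the coupled Gross-Pitaevskii equations. Setting $\psi_\up=\psi_\dn$ gives the cubic-quadratic equation of Ref.~\cite{edmonds}, whose dark quantum droplets correspond to $0<1-\beta\ll1$.

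While the densities do not vanish, Eq.~\eqref{eq:model} conserves the energy and momentum
\begin{equation}
\mathcal E=\int dx\Big[\sum_j\Big(\frac{n_j'^2}{8n_j}+\frac{n_ju_j^2}{2}\Big)+2U(\bar n)+Gs^2\Big],\qquad
\mathcal P=\sum_j\int dx\,(n_j-1)u_j .
\end{equation}
Here $u_j=\partial_x\arg\psi_j$ and $U(n)=\int_1^n[f-f(1)]\,dn$. A prime on a function of $x$ denotes $\partial_x$, and the subscripts $n$, $r$, $w$ denote derivatives with respect to those variables.

The solitary waves have $n_j=n(x-vt)$ and $u_j=u(x-vt)$, and are critical points of $\mathcal E-v\mathcal P$. We use the abbreviations
\begin{equation}
\epsilon=1-\beta,\qquad \rho=1-n,\qquad q=\sqrt n,\qquad r=\frac{q}{1+q}.
\end{equation}
The profile equations have the first integrals (compare Ref.~\cite{kop})
\begin{equation}\label{eq:profile}
u=-\frac{v\rho}{n},\qquad n'^2=4\rho^2\,[w(n)-v^2],\qquad w(n)=\frac{2nU}{\rho^2}=n(\epsilon+\beta r^2).
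\end{equation}
Note that $w(1)=c^2$, that $w/n$ is nondecreasing, and that
\begin{equation}\label{eq:wn}
w_n=\epsilon+\beta r^2(2-r)
\end{equation}
is nondecreasing on $0<n\le1$ and positive wherever $w>0$. Hence each velocity $0<v<c$ gives one solitary wave, up to translations and constant phases. We take it to be even in $x$. Its density rises from the minimum $n_v>0$, defined by $w(n_v)=v^2$, and approaches $1$ like $e^{-2\sqrt{c^2-v^2}|x|}$. We write $q_v$ and $r_v$ for the corresponding values of $q$ and $r$. Negative velocities follow by reflection. The momentum per component and the effective mass are
\begin{equation}\label{eq:P}
P(v)=v\int dx\,\frac{\rho^2}{n},\qquad m^*=\frac{dP}{dv}.
\end{equation}
The stationary solutions are a black soliton for $\beta<1$, a kink for $\beta=1$, and an unstable bubble for $\beta>1$ \cite{edmonds,kats2,debouard}.

\section{\label{sec:stab}Stability of dark solitary waves}

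\subsection{Stability criterion}

A small perturbation of a moving soliton separates into two channels. In the density channel both components receive the same perturbation $(\delta n,\delta u)$, and in the spin channel they receive opposite perturbations. The symmetry $\up\leftrightarrow\dn$ excludes cross terms at second order.

Write $\delta n=2na$. The second variation of $\int n'^2/8n$ is $\int na'^2$, and $u-v=-v/n$. The second variation of $\mathcal E-v\mathcal P$ per component is therefore $\int(na'^2+n\,\delta u^2-4va\,\delta u+4\gamma n^2a^2)\,dx$, where $\gamma=f_n(n)$ in the density channel and $\gamma=G$ in the spin channel. Completing the square gives
\begin{equation}\label{eq:Q}
Q_\gamma=\int dx\;n\Big(\delta u-\frac{2va}{n}\Big)^2+H_\gamma[a],\qquad
H_\gamma[a]=\int dx\Big[na'^2+4\Big(\gamma n^2-\frac{v^2}{n}\Big)a^2\Big].
\end{equation}
We denote the Sturm-Liouville operator belonging to the form $H_\gamma$ by $\hat H_\gamma$. The potential of $\hat H_G$ is negative exactly where the flow speed in the soliton's frame, $v/n$, exceeds the local speed of spin sound, $\sqrt{Gn}$. The spin channel has a direction of negative energy precisely when $G$ is smaller than
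\begin{equation}\label{eq:Gc}
G_c(v)=\sup_{0\ne a\in H^1}\frac{\int dx\,(4v^2a^2/n-na'^2)}{4\int dx\,n^2a^2}.
\end{equation}

We measure the distance of a two-component state from the soliton by
\begin{equation}
d=\inf_{x_0}\sum_j\Big(\|n_j-n(\cdot-x_0)\|_{H^1}+\|u_j-u(\cdot-x_0)\|_{L^2}\Big).
\end{equation}
The soliton is called \emph{stable} if every solution of the nonlinear Eq.~\eqref{eq:model} with small enough $d(0)$ exists for all time and obeys $d(t)\le C\,d(0)$. It is called \emph{unstable} if the linearized equations have a localized, exponentially growing mode.

\medskip\noindent\textbf{Result 1.} \emph{Let $0<v<c$. If}
\begin{equation}\label{eq:crit}
m^*(v)<0\qquad\text{\emph{and}}\qquad G>G_c(v),
\end{equation}
\emph{the soliton is stable. If $m^*>0$ the density channel has exactly one growing mode, and if $G<G_c(v)$ the spin channel has exactly one growing mode. The growth rates are real.}\medskip

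The proof is in Appendix~\ref{app:crit}. The condition on $m^*$ is the known single-component criterion \cite{barashenkov,lin,chiron}, while the condition on $G$ is specific to the mixture. We now evaluate both.

\subsection{Critical velocity in the spin channel}

Define
\begin{equation}
B(k)=\frac{k^2(k+3v^2)}{4v^4}.
\end{equation}

\noindent\textbf{Result 2.} \emph{Let $n_0\ge n_{\rm eq}$, that is $0\le\beta\le1$. Then $G_c(v)$ decreases strictly and continuously from $+\infty$ to $c^2$ as $v$ goes from $0$ to $c$. Hence there is a unique velocity $v_s\in(0,c)$ such that $G<G_c(v)$ for $v<v_s$ and $G>G_c(v)$ for $v>v_s$. Moreover}
\begin{equation}\label{eq:bounds}
B(\epsilon)+\frac\beta4\;\le\;G_c(v)\;\le\;B(\epsilon+\beta r_v^2)=\frac{v^2(1+3n_v)}{4n_v^3}.
\end{equation}

We first derive the bounds, using Barta's method of local energies \cite{barta}. For any smooth function $y(x)$ with $y$ and $y'$ bounded, integration by parts gives
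\begin{equation}\label{eq:barta}
H_G[a]=\int dx\Big[n\Big(a'+\frac{ya}{n}\Big)^2+4n^2(G-\mathcal G_y)a^2\Big],\qquad
\mathcal G_y=\frac{4v^2+y^2-ny'}{4n^3}.
\end{equation}
Thus $G_c\le\sup\mathcal G_y$. If $a=\exp(-\int y/n)$ belongs to $H^1$, then $G_c$ is also at least the average of $\mathcal G_y$ with weight $n^2a^2$.

For a constant $\kappa\ge0$ we choose
\begin{equation}\label{eq:y}
y=2\sgn(x)(1+\kappa n)\sqrt{w-v^2},\qquad\text{so that}\qquad a=\frac{\rho^{1+\kappa}}{n}.
\end{equation}
Equation~\eqref{eq:profile} gives $y'=4\kappa\rho(w-v^2)+2\rho(1+\kappa n)w_n$, and hence
\begin{equation}\label{eq:Gy}
n^2\mathcal G_y=\frac wn+\kappa(w-v^2)(1+n+\kappa n)-\frac\rho2(1+\kappa n)w_n .
\end{equation}
Two values of $\kappa$ are useful. For $\kappa=0$ the velocity drops out, and $\mathcal G_y$ becomes
\begin{equation}\label{eq:G0}
G_0(n)=\epsilon\,\frac{1+n}{2n^2}+\frac{\beta}{2q(1+q)},\qquad G_0(1)=c^2 .
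\end{equation}
This holds for every $\beta<4/3$. For $\kappa=\epsilon/2v^2$ the terms in $1/n^2$ and $1/n$ proportional to $\epsilon$ cancel, leaving
\begin{equation}\label{eq:Gk}
\mathcal G_y=B(\epsilon)+\beta\Big[\kappa(\kappa+1)r^2+\frac{\kappa r}{2}+\frac{1}{2q(1+q)}\Big].
\end{equation}
The bracket is at least $1/4$, which proves the lower bound in Eq.~\eqref{eq:bounds}.

For the upper bound put $k=v^2/n_v=\epsilon+\beta r_v^2$. In Eq.~\eqref{eq:y} replace $w$ by $kn$ and take $\kappa=k/2v^2$. Since $w\ge kn$ along the profile, we have $|n'|\ge2\rho\sqrt{kn-v^2}$. Because $|y|$ increases with $n$, the derivative $y'$ is at least what it would be for $w=kn$. So $\mathcal G_y$ is at most the value of Eq.~\eqref{eq:Gk} with $(\epsilon,\beta)$ replaced by $(k,0)$, which is $B(k)$.

Next we find the limits of $G_c$. Continuity in $v$ follows from Eq.~\eqref{eq:Gc}, whose coefficients are continuous in $v$ in the supremum norm. For $\beta\le1$ the function $G_0$ is strictly decreasing, so
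\begin{equation}\label{eq:mean}
G_c\ge\frac{\int\rho^2G_0\,dx}{\int\rho^2\,dx}>c^2 .
\end{equation}
Together with the upper bound this gives $G_c\to c^2$ as $v\to c$. For $\beta<1$ the lower bound diverges as $v\to0$. For $\beta=1$ we have $w\le n^2$, so the total mass of the weight $\rho\,dn/\sqrt{w-v^2}$ in Eq.~\eqref{eq:mean} diverges as $v\to0$, while the mass above any fixed density stays bounded. The weight therefore concentrates at $n=0$, where $G_0\to\infty$, and again $G_c\to\infty$.

It remains to prove monotonicity. We will show that the zero mode at one velocity, viewed as a function of density, is a strict supersolution at every higher velocity. The operator $\hat H_{G_c}$ is nonnegative, with zero at the bottom of its spectrum and essential spectrum starting at $4(G_c-v^2)>0$. It therefore has an even positive zero mode, which we write as $a=\rho h/n$. Since $G_c>c^2$, this mode decays faster than $\rho$, so $h$ and $h'$ vanish at infinity. From $\hat H_G(\rho/n)=4n\rho(G-G_0)$ we obtain, for any $h$,
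\begin{equation}\label{eq:gs}
\hat H_G\Big(\frac{\rho h}{n}\Big)=\frac n\rho\Big[F'-4\rho^2(G_0-G)h\Big],\qquad F=-\frac{\rho^2h'}{n}.
\end{equation}
For the zero mode, $F(0)=F(\infty)=0$ and $F'=4\rho^2(G_0-G_c)h$. On $x>0$ the factor $G_0-G_c$ is strictly decreasing, so it changes sign once, from positive to negative. Hence $F>0$ and $h$ is decreasing on $x>0$.

Now use $w$ as the variable on $x>0$, with $dw=2\rho w_n\sqrt{w-v^2}\,dx$, and define
\begin{equation}
\Psi(w)=\frac{2\rho\,(G_0-G_c)\,h}{w_n},\qquad
\Phi(w)=\frac{F}{2\sqrt{w-v^2}}=\frac{1}{2\sqrt{w-v^2}}\int_{v^2}^w\frac{\Psi(\omega)\,d\omega}{\sqrt{\omega-v^2}}.
\end{equation}
By Eq.~\eqref{eq:wn}, $\Psi$ decreases strictly while it is positive, and it is negative afterwards. The function $\Phi$ is a weighted average of $\Psi$ over $[v^2,w]$, and it is positive. In both ranges, therefore, $\Phi>\Psi$. Differentiating $F$ gives $\Phi+2(w-v^2)\Phi_w=\Psi$, so $\Phi_w<0$.

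Take $\tilde v\in(v,c)$ with profile $\tilde n(x)$. Since $\tilde n>n_v$, we can regard $h$ as a function of density and evaluate it on $\tilde n(x)$. The corresponding flux on $x>0$ is $\tilde F=2\sqrt{w-\tilde v^2}\,\Phi(w)$, and
\begin{equation}
\tilde F'=2\rho w_n\big[\Psi-2(\tilde v^2-v^2)\Phi_w\big]>4\rho^2\big[G_0-G_c(v)\big]h .
\end{equation}
By Eq.~\eqref{eq:gs}, the positive even function $\tilde a=\rho h/n$ on the new profile satisfies $\hat H_{G_c(v)}\tilde a>0$, where the operator is that of velocity $\tilde v$. Multiply by the positive zero mode $\tilde a_0$ at $\tilde v$ and integrate by parts. The boundary terms vanish because $\tilde a$ and $\tilde a'$ are bounded. This gives
\begin{equation}
4\big[G_c(v)-G_c(\tilde v)\big]\int dx\,\tilde n^2\tilde a\,\tilde a_0>0 ,
\end{equation}
and Result~2 is proved.

The two bounds in Eq.~\eqref{eq:bounds} coincide at $\beta=0$. For the coupled Gross-Pitaevskii equations with $-g<g_{\up\dn}<0$, the threshold is thus exactly
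\begin{equation}\label{eq:exact}
G_c=\frac{1+3v^2}{4v^4},\qquad \frac{v_s^2}{c^2}=\frac{3+\sqrt{9+16G}}{8G},\qquad G=\frac{g-g_{\up\dn}}{g+g_{\up\dn}}.
\end{equation}
The splitting instability of Ref.~\cite{morera} persists up to this velocity, and faster solitons are stable. For fixed $0<\beta<1$ the ratio of the bounds tends to one as $v\to0$. In the droplet-forming regime $\delta g\ll g$ we obtain
\begin{equation}\label{eq:asym}
v_s=\frac{(1-\beta)^{3/4}}{(4G)^{1/4}}\,[1+o(1)],\qquad G\to\infty .
\end{equation}
Equivalently, the instability sets in when the flow through the core reaches twice the local speed of spin sound. Because of the fourth root, a large spin stiffness does little to suppress it. For $\delta g=g/10$ and $n_0=4n_{\rm eq}$, for example, Eq.~\eqref{eq:bounds} gives $0.26<v_s/c<0.28$.

\subsection{Momentum and effective mass}

\noindent\textbf{Result 3.} \emph{The sign of the effective mass on $0<v<c$ is as follows.}
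\begin{enumerate}
\item[(i)] \emph{For $\beta\le0.9995$, $m^*<0$ at every velocity.}
\item[(ii)] \emph{For $0.9995<\beta<1$, $m^*<0$ except on at most one interval $[v_-,v_+]\subset(0,0.03)$, in whose interior $m^*>0$. This interior is nonempty for all $\beta$ sufficiently close to $1$.}
\item[(iii)] \emph{For $1\le\beta<4/3$, $m^*$ has exactly one zero $v_d$. It is positive below $v_d$ and negative above. At and near $\beta=1$, $v_d>1/600$. If $G\ge12$, then $G>G_c(v)$ for every $v>v_d$.}
\end{enumerate}

To prove this we change the variable in Eq.~\eqref{eq:P} from $x$ to $w$:
\begin{equation}\label{eq:PA}
P=\int_{v^2}^{c^2}\frac{v\,A\,dw}{w\sqrt{w-v^2}}=-2\int_{v^2}^{c^2}\alpha(w)\arccos\frac{v}{\sqrt w}\,dw,\qquad A=\frac{\rho\,w}{n\,w_n},\qquad\alpha=A_w .
\end{equation}
The integration by parts uses $A=0$ at $w=c^2$. Differentiating in $v$, we find
\begin{equation}\label{eq:abel}
m^*=2I(v^2),\qquad I(z)=\int_z^{c^2}\frac{\alpha(w)\,dw}{\sqrt{w-z}} .
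\end{equation}
For $\beta=0$ we have $\alpha=-1$ and recover $m^*=-4\sqrt{1-v^2}$. For $\beta>0$ put $\eta=\epsilon/\beta$ and $S=\eta+2r^2-r^3$. Using $w_n=\beta S$, $n_r=2r/(1-r)^3$ and $\rho=(1-2r)/(1-r)^2$ gives
\begin{gather}
A=\rho\,\frac{\eta+r^2}{S},\qquad A_n=\frac{T}{2S^2},\qquad\alpha=\frac{T}{2\beta S^3},\label{eq:A}\\
T=r^3(1-7r+4r^2)-\eta\,(2-9r+19r^2-8r^3)-2\eta^2 .\label{eq:T}
\end{gather}

Suppose first that $\beta<1$, so $\eta>0$. The polynomial multiplying $-\eta$ is positive on $[0,1/2]$. Hence $T<0$ for $r\ge r_1=(7-\sqrt{33})/8\approx0.1569$. For $r<r_1$ that polynomial exceeds $1$, while the first term of $T$ is at most $r^3(1-6r)\le1/2048$. So $\alpha<0$ everywhere if $\eta\ge1/2048$, which proves (i). In case (ii), $m^*\ge0$ requires $r_v<r_1$, and Eq.~\eqref{eq:profile} then gives $v<0.03$.

If $\alpha$ is nowhere positive then $m^*<0$. Otherwise, Appendix~\ref{app:mass} shows that $\alpha$ increases concavely to a positive maximum $\alpha_p$ at some $w_p$, decreases to a zero $w_2$, and is negative beyond $w_2$. Then $I<0$ on $[w_2,c^2)$. On $[w_p,w_2]$ the expression
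\begin{equation}\label{eq:split}
I(z)=\int_0^{w_2-z}\frac{\alpha(z+\omega)}{\sqrt\omega}\,d\omega-\int_{w_2}^{c^2}\frac{|\alpha(w)|\,dw}{\sqrt{w-z}}
\end{equation}
is strictly decreasing. For $z\le w_p$, let $\alpha_1=\alpha-\alpha_p$ on $w<w_p$ and $\alpha_1=0$ on $w\ge w_p$. This is a concave function, and
\begin{equation}
I(z)=\int_0^\infty\frac{\alpha_1(z+\omega)}{\sqrt\omega}\,d\omega+2\alpha_p\sqrt{c^2-z}-\int_{w_p}^{c^2}\frac{\alpha_p-\alpha(w)}{\sqrt{w-z}}\,dw .
\end{equation}
Each of the three terms is concave in $z$, the second strictly so. Thus $\{I\ge0\}$ is at most one interval, and $I>0$ in its interior. This interval stays away from $z=0$. Indeed $A\le1$, with $A=1$ at $w=0$, so
\begin{equation}
I(0)=-\frac1c+\frac12\int_0^{c^2}(A-1)\,w^{-3/2}\,dw<0 .
\end{equation}

Now let $\beta\ge1$. Appendix~\ref{app:mass} shows that $A$ is strictly concave in $n$, and that
\begin{equation}\label{eq:pos}
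m^*>0\qquad\text{whenever}\quad\beta\ge1\ \text{ and }\ r_v\le1/25 .
\end{equation}
Concavity implies that $\alpha=A_n/w_n$ decreases while it is positive and is negative after its zero $w_2$. By Eq.~\eqref{eq:split}, $I$ is strictly decreasing on $(0,w_2]$ and negative afterwards. It is also positive somewhere. For $\beta=1$ this follows from Eq.~\eqref{eq:pos}. For $\beta>1$, $A$ vanishes at $w=0$, so Eq.~\eqref{eq:PA} gives $P\to0$ as $v\to0$, although $P>0$. Hence the zero $v_d$ exists and is unique.

At $\beta=1$ the value $r_v=1/25$ corresponds to $v=1/600$. Since $m^*$ is continuous in $\beta$ at fixed $v>0$, we have $m^*(1/600)>0$ for $\beta$ near $1$ on both sides. This completes (ii) and gives the bound on $v_d$.

Finally, for $\beta\ge1$ Eq.~\eqref{eq:G0} gives $G_0\le1/[2q(1+q)]$. If $v>v_d$, Eq.~\eqref{eq:pos} forces $q_v>1/24$. Then Eq.~\eqref{eq:barta} gives $G_c\le\sup_xG_0<576/50<12$, which completes Result~3.

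The unstable window in (ii) belongs to the single-component equation. It is confined to $n_{\rm eq}<n_0<1.0011\,n_{\rm eq}$, which may explain why it was not seen in Ref.~\cite{kop}. This is, however, the range in which the widest dark quantum droplets of Ref.~\cite{edmonds} occur.

\subsection{Lifetime of the dark quantum droplet}

The stationary soliton needs a separate argument because its density vanishes at the origin. For $\beta<1$ it is the odd increasing function $\psi_0$ that satisfies
\begin{equation}\label{eq:black}
\psi_0'=(1-\psi_0)\sqrt{\psi_0^2+2\epsilon\psi_0+\epsilon}\qquad(x\ge0).
\end{equation}

\noindent\textbf{Result 4.} \emph{For every $0\le\beta<1$ and $G>1$, the stationary soliton has exactly one growing spin mode. At fixed $G$, its growth rate in the limit of a wide dark quantum droplet is}
\begin{equation}\label{eq:rate}
\Gamma=\sqrt G\,(1-\beta)\,[1+o(1)],\qquad\beta\to1^- .
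\end{equation}

We adapt the variational argument used for bubbles in Ref.~\cite{debouard}. Substituting $\psi_{\up,\dn}=\psi_0\pm(\chi_R+i\chi_I)$ in Eq.~\eqref{eq:model} and linearizing gives
\begin{equation}
\partial_t\chi_R=L_-\chi_I,\qquad\partial_t\chi_I=-L_+\chi_R,\qquad L_\pm=-\tfrac12\partial_x^2+V_\pm,
\end{equation}
where $V_-=f(\psi_0^2)-f(1)$ and $V_+=V_-+2G\psi_0^2$.

The operator $L_+$ has a bounded positive inverse. To see this, note that $L_-+2\psi_0^2-\frac32\beta|\psi_0|$ annihilates the positive function $\psi_0'$, so it is nonnegative. The operator $L_+$ exceeds it by $2(G-1)\psi_0^2+\frac32\beta|\psi_0|$, and the essential spectrum of $L_+$ starts at $2G$.

The operator $L_-$ has exactly one negative eigenvalue. It has at most one because $L_-\psi_0=0$ with $\psi_0>0$ on $x>0$, which makes $L_-$ nonnegative on functions vanishing at the origin. To find a negative direction, let $\zeta$ be a smooth compactly supported function equal to $1$ near the origin, and take $\chi=|\psi_0|\zeta(x/R)+\sigma\zeta(x)$. Since $L_-|\psi_0|=-\sqrt\epsilon\,\delta(x)$,
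\begin{equation}
\langle\chi,L_-\chi\rangle=-2\sigma\sqrt\epsilon+O(\sigma^2)+O(1/R),
\end{equation}
which is negative for small $\sigma>0$ and large $R$.

A mode proportional to $e^{\Gamma t}$ exists exactly when
\begin{equation}\label{eq:M}
M(\Gamma)=L_-+\Gamma^2L_+^{-1}
\end{equation}
has a kernel, and this forces $\Gamma^2$ to be real. For $\Gamma>0$, $M$ is continuous and strictly increasing in $\Gamma$. Its essential spectrum is the range of $p^2/2+\Gamma^2/(p^2/2+2G)$ over real $p$, which is positive. It has a negative eigenvalue for small $\Gamma$, and never more than one nonpositive eigenvalue. Also $M\ge L_++\Gamma^2L_+^{-1}-2G\ge2(\Gamma-G)$. The lowest eigenvalue therefore crosses zero exactly once, which proves the instability. Equation~\eqref{eq:rate} is derived in Appendix~\ref{app:rate}.

In physical units, Eq.~\eqref{eq:rate} reads
\begin{equation}
\hbar\Gamma\simeq n_0\sqrt{2g\,\delta g}\,\Big(1-\sqrt{n_{\rm eq}/n_0}\Big).
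\end{equation}
The hollow core acts as a weak link with a phase difference $\pi$ in each component. The growing mode unwinds the two phase differences in opposite directions, and the weaker the link, the slower it grows. A wide dark quantum droplet can thus be long-lived, in line with the robustness near the kink limit reported for asymmetric mixtures in Ref.~\cite{kartashov}. In the symmetric mixture it is never stable.

\begin{table}[t]
\caption{\label{tab}Stability of the dark solitary waves of Eq.~\eqref{eq:model}, from Results 1--4. The first two rows hold for every $G>1$. The last row holds for $G\ge12$, and for smaller $G$ its stable range is further subject to $G>G_c(v)$. The interval $[v_-,v_+]$ may be empty.}
\begin{ruledtabular}
\begin{tabular}{lll}
$\beta=\sqrt{n_{\rm eq}/n_0}$ & Stable & Unstable\\ \hline
$0\le\beta\le0.9995$ & $v_s<v<c$ & $0\le v<v_s$\\
$0.9995<\beta<1$ & $v_s<v<c$, $v\notin[v_-,v_+]$ & $0\le v<v_s$ or $v_-<v<v_+$\\
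$1\le\beta<4/3$ & $v_d<v<c$ & $0<v<v_d$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{sec:sum}Summary}

We have classified the stability of dark solitary waves in the symmetric beyond-mean-field mixture without locking the two components together. Above the equilibrium density, spin perturbations destabilize every soliton slower than a unique velocity $v_s$, including the dark quantum droplet. Faster solitons are nonlinearly stable, apart from at most one window of positive effective mass very close to $n_{\rm eq}$. Below the equilibrium density the effective mass changes sign exactly once, and for $G\ge12$ this sign alone decides stability. The threshold is exact in the mean-field limit, Eq.~\eqref{eq:exact}, and the growth rate of a wide dark quantum droplet is given by Eq.~\eqref{eq:rate}.

The results concern Eq.~\eqref{eq:model} on the infinite line, and so rely on the local form of the LHY energy. Instability has been established at the linear level, and the threshold velocities themselves are left undecided. Natural next questions are the nonlinear outcome of the spin instability and the effect of unequal intracomponent couplings. A trap is of particular interest, since an oscillating soliton passes through the unstable range of velocities at each turning point.

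\appendix

\section{\label{app:crit}Proof of the stability criterion}

Let $\xi=(\delta n,\delta u)\in X=H^1\times L^2$, and define $L_\gamma:X\to X^*$ by $\langle L_\gamma\xi,\xi\rangle=Q_\gamma$. The map $\xi\mapsto(a,\delta u-2va/n)$ is an isomorphism of $X$. By Eq.~\eqref{eq:Q}, $L_\gamma$ therefore has the same number of negative and null directions as $\hat H_\gamma$. The essential spectrum of $\hat H_\gamma$ starts at $4(c^2-v^2)>0$ in the density channel and at $4(G-v^2)>0$ in the spin channel. So $L_\gamma$ is uniformly positive on a complement of those directions.

In the density channel, translation invariance gives $\hat H_{f_n}(n'/n)=0$, and $n'/n$ has one node. Hence $L_{f_n}$ has one negative direction, and its kernel is spanned by $\xi_0=(n',u')$. Since $\xi_0$ is odd, the implicit function theorem on even functions gives $\xi_1=\partial_v(n,u)\in X$. Differentiating the profile equations in $v$ yields
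\begin{equation}\label{eq:xi1}
L_{f_n}\xi_1=(u,n-1),\qquad\langle L_{f_n}\xi_1,\xi_1\rangle=m^* .
\end{equation}
Thus $\delta P[\xi]=\langle L_{f_n}\xi_1,\xi\rangle$ is the first variation of the momentum per component.

In the spin channel we have $G>1\ge c^2\ge f_n(n)$, so $\hat H_G-\hat H_{f_n}$ is uniformly positive. By the min-max principle, $\hat H_G$ has at most one nonpositive eigenvalue. It follows from Eq.~\eqref{eq:Gc} that $L_G$ is uniformly positive if $G>G_c$. If $G<G_c$, it has one negative direction and no kernel.

\emph{Stability.} We use the energy-momentum method \cite{gss,lin}. Assume Eq.~\eqref{eq:crit}. Then $\xi_1$ is a negative direction, so $L_{f_n}$ is uniformly positive modulo $\xi_0$ on the subspace $\delta P=0$. Any $\xi$ can be written as $\xi_\perp+(\delta P[\xi]/m^*)\,\xi_1$ with $\delta P[\xi_\perp]=0$, and then
\begin{equation}
Q_{f_n}[\xi]=Q_{f_n}[\xi_\perp]+\frac{\delta P[\xi]^2}{m^*}.
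\end{equation}
Spin perturbations do not change $\mathcal P$ at first order. Consider the conserved functional
\begin{equation}
\Lambda=\mathcal E-v\mathcal P+C_0\,(\mathcal P-2P)^2 .
\end{equation}
It is smooth near the soliton and critical there. For large $C_0$ its Hessian is uniformly positive modulo translation. Choose $x_0$ so that the perturbation is $L^2$-orthogonal to the translation mode. Taylor's theorem then gives $C^{-1}d^2\le\Lambda-\Lambda_{\rm soliton}\le Cd^2$ for small $d$.

The local theory is the same as for the scalar equation \cite{gallo,lin}. Each $\psi_j$ is written as a smooth background plus an $H^1$ function, and the nonlinearity is smooth where $\bar n>0$. A contraction argument gives a solution that conserves $\mathcal E$ and $\mathcal P$, on a time interval that is uniform for small $d$. Conservation of $\Lambda$ and continuity in time give $d(t)\le C\,d(0)$, so the solution continues for all time.

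\emph{Instability.} In the soliton's frame each channel obeys $\partial_t\xi=JL_\gamma\xi$, where $J(\xi^{(1)},\xi^{(2)})=-\partial_x(\xi^{(2)},\xi^{(1)})$. The operator $J:X^*\supset D(J)\to X$ is anti-self-dual and injective.

We apply the index theorem of Lin and Zeng (Theorem~2.3 of Ref.~\cite{linzeng}), which states the following. Let $J$ be anti-self-dual, and let $L:X\to X^*$ be bounded and symmetric. Suppose that $X$ is the direct sum of a finite-dimensional kernel of $L$, a negative subspace of finite dimension $n^-(L)$, and a closed subspace on which $L$ is uniformly positive. Then
\begin{equation}\label{eq:index}
k_r+2k_c+2k_i+k_0=n^-(L).
\end{equation}
Here $k_r$ and $k_c$ count, with algebraic multiplicity, the eigenvalues of $JL$ on the positive real axis and in the open first quadrant. The integer $k_i$ counts the nonpositive directions of $L$ on the generalized eigenspaces of eigenvalues on the positive imaginary axis. The integer $k_0$ counts those on the generalized kernel of $JL$, modulo $\ker L$.

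If $G<G_c$, then $JL_G$ is injective, so $k_0=0$. Since $n^-(L_G)=1$, Eq.~\eqref{eq:index} forces $k_r=1$ and $k_c=0$.

If $m^*>0$, Eq.~\eqref{eq:xi1} gives $JL_{f_n}\xi_1=-\xi_0$. This Jordan chain cannot be extended, because $JL_{f_n}\xi_2=\xi_1+\text{const}\cdot\xi_0$ would imply
\begin{equation}
m^*=\langle L_{f_n}\xi_1,JL_{f_n}\xi_2\rangle=\langle L_{f_n}\xi_2,\xi_0\rangle=0 .
\end{equation}
The generalized kernel is therefore spanned by $\xi_0$ and $\xi_1$. As $m^*>0$ we have $k_0=0$, and again $k_r=1$ and $k_c=0$.

In both cases the eigenvalue equation expresses $\delta u\in L^2$ as the derivative of a function in $H^{-1}$. That function is the phase perturbation, and it must then lie in $H^1$. The growing mode is thus a localized perturbation of the wave functions.

\section{\label{app:mass}Estimates for the effective mass}

\emph{Shape of $\alpha$ for $\beta<1$.} From Eq.~\eqref{eq:A},
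\begin{equation}
\alpha_w=\frac{(1-r)^3K}{4\beta^2S^5},\qquad K=\frac{T_rS-3TS_r}{r}.
\end{equation}
Explicitly,
\begin{align}
K&=-r^3(6-34r+43r^2-16r^3)+\eta(24-105r+196r^2-161r^3+48r^4)+\eta^2\Big(\frac9r-14+6r\Big),\\
-K_r&=r^2(18-136r+215r^2-96r^3)+\eta(105-392r+483r^2-192r^3)+\eta^2\Big(\frac9{r^2}-6\Big).
\end{align}
All three brackets in $-K_r$ are positive for $0<r\le0.16$. The first decreases on this interval and exceeds $1$ at its right end, and the second exceeds $41$. So $K$ is strictly decreasing on $(0,r_1]$.

The factor $(1-r)^3/S^5$ is positive and decreasing. Hence $\alpha_w$ decreases while it is positive, and once it has vanished it stays negative up to $r_1$. Since $\alpha<0$ at $r=0$ and for $r\ge r_1$, this gives the shape used in the text.

\emph{Concavity of $A$ for $\beta\ge1$.} Now $\eta\le0$, and $\eta+r^2>0$ along the profile. Write $A=\rho Z$, where
\begin{equation}\label{eq:Z}
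Z=\frac{\eta+r^2}{S},\qquad Z_n=\frac{(1-r)^3\,[r^3-\eta(2-3r)]}{2S^2}>0 .
\end{equation}
Using $\eta\le0$ and $r\le1/2$,
\begin{equation}
\partial_r\ln Z_n=-\frac{3}{1-r}+\frac{3(r^2+\eta)}{r^3-\eta(2-3r)}-\frac{2r(4-3r)}{S}<\frac3r-\frac{2(4-3r)}{r(2-r)}<0 .
\end{equation}
Thus $Z_{nn}<0$, and $A_{nn}=\rho Z_{nn}-2Z_n<0$.

\emph{Proof of Eq.~\eqref{eq:pos}.} At fixed $r$, lowering $\eta$ from zero raises $Z_n$ and lowers $Z$. So $A_n=\rho Z_n-Z$ is at least its value $A_n^0$ at $\eta=0$, which changes sign from positive to negative at $r_1$. From Eq.~\eqref{eq:profile} we also have
\begin{equation}
n(r^2-r_v^2)\le\frac{w-v^2}{\beta}\le nr^2 .
\end{equation}
We use the upper bound for $r<r_1$ and the lower bound for $r>r_1$. The resulting integrand is elementary:
\begin{equation}
\frac{A_n^0\,dn}{r\sqrt n}=\frac{1-7r+4r^2}{r^2(1-r)^2(2-r)^2}\,dr=d\mathcal J,\qquad
\mathcal J(r)=\ln\frac{1-r}{r}-\frac1{4r}-\frac2{1-r}+\frac{3}{4(2-r)} .
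\end{equation}
Equation~\eqref{eq:abel} then gives
\begin{equation}
\frac{\sqrt\beta}{2}\,m^*\ge\mathcal J(r_1)-\mathcal J(r_v)-\frac{\mathcal J(r_1)-\mathcal J(1/2)}{\sqrt{1-r_v^2/r_1^2}} .
\end{equation}
The right-hand side decreases with $r_v$ on $(0,r_1)$. We have $\mathcal J(1/2)=-4$, $-1.88<\mathcal J(r_1)<-1.87$ and $\mathcal J(1/25)<-4.77$. At $r_v=1/25$ the right-hand side therefore exceeds $2.89-1.04\times2.13>0$.

\section{\label{app:rate}Growth rate of a wide dark quantum droplet}

Fix $G$, let $\epsilon\to0^+$, and put $\ell=\epsilon^{-1/2}$. By Eq.~\eqref{eq:black}, $\psi_0$ reaches $1/2$ within a distance $O(\ln\epsilon^{-1})$, and then approaches $1$ exponentially at a rate of at least $1/2$. Uniformly on $x\ge\ell$ we thus have $\psi_0=1+o(1)$, $\psi_0'=o(1)$ and $V_+=2G+o(1)$. Moreover $V_+\ge3\psi_0^2-\frac32\beta|\psi_0|+\frac32\beta-1>1/4$ everywhere, for small $\epsilon$. Since $L_-\ge0$ on odd functions, only even functions need to be considered.

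The even solution of $L_-Y=0$ with $Y(\ell)=\psi_0(\ell)$ is, for $0<x\le\ell$,
\begin{equation}
Y=\psi_0\Big(1+\frac1\tau\int_x^\ell\frac{dx}{\psi_0^2}\Big),\qquad
\tau=\lim_{x\to0^+}\Big(\frac1{\epsilon x}-\int_x^\ell\frac{dx}{\psi_0^2}\Big).
\end{equation}
Indeed $\psi_0=\sqrt\epsilon\,x+O(x^3)$, so this value of $\tau$ makes $Y'(0)=0$. The region $\psi_0>1/2$ contributes $O(\ell)$ to $\tau$. In the remaining region substitute $\psi_0=\sqrt\epsilon\,y$, for which
\begin{equation}
\frac{\psi_0'^2}{\epsilon}=1+(1-3\epsilon)y^2-2(1-\epsilon)\sqrt\epsilon\,y^3+\epsilon y^4\ge\frac14 .
\end{equation}
Dominated convergence gives
\begin{equation}\label{eq:tau}
\epsilon\tau=\int_0^{1/(2\sqrt\epsilon)}\Big(1-\frac{\sqrt\epsilon}{\psi_0'}\Big)\frac{dy}{y^2}+O(\sqrt\epsilon)\;\longrightarrow\;\int_0^\infty\Big(1-\frac1{\sqrt{1+y^2}}\Big)\frac{dy}{y^2}=1 .
\end{equation}
In particular $Y$ is positive on $[0,\ell]$. It is also uniformly bounded there, because $\psi_0\int_x^\ell\psi_0^{-2}\,dx=O(\epsilon^{-1/2})$.

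For even $\chi$, put $\theta=\chi/\psi_0$ on $x\ge\ell$. Integration by parts on $[0,\ell]$ and on $[\ell,\infty)$ gives
\begin{equation}\label{eq:Lm}
\langle\chi,L_-\chi\rangle=\int_0^\ell Y^2\big[(\chi/Y)'\big]^2dx+\int_\ell^\infty\psi_0^2\,\theta'^2\,dx-\frac{\theta(\ell)^2}{\tau}.
\end{equation}
We now test the sign of $M(\Gamma)$ at $\Gamma=\sqrt G\,p$, where $p=\nu\epsilon$ and $\nu>0$ is fixed.

For $\nu<1$, choose $\chi=Y$ on $[0,\ell]$ and $\theta=e^{-p(x-\ell)}$ beyond. The operator inequality $L_+^{-1}\le1/V_+$ gives
\begin{equation}
\langle\chi,M\chi\rangle\le-\frac1\tau+[1+o(1)]\,p+O(\epsilon^2\ell)=[\nu-1+o(1)]\,\epsilon<0 .
\end{equation}

For $\nu>1$, let $\chi$ be any even function. We use $\langle\chi,L_+^{-1}\chi\rangle\ge2\langle\chi,\varphi\rangle-\langle\varphi,L_+\varphi\rangle$ with $\varphi=\zeta\chi/2G$. Here $\zeta$ is even, vanishes on $[0,\ell]$, rises linearly on $[\ell,\ell+1]$ and equals $1$ beyond. Since $\int_\ell^{\ell+1}\theta^2\le2\theta(\ell)^2+2\int_\ell^\infty\theta'^2$, this yields
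\begin{equation}
\langle\chi,L_+^{-1}\chi\rangle\ge\frac{1-o(1)}{G}\int_\ell^\infty\theta^2\,dx-C\Big[\theta(\ell)^2+\int_\ell^\infty\theta'^2\,dx\Big],
\end{equation}
uniformly in $\chi$. Combine this with Eqs.~\eqref{eq:tau} and \eqref{eq:Lm}, and with the inequality $\int_\ell^\infty(\theta'^2+p^2\theta^2)\,dx\ge p\,\theta(\ell)^2$. We obtain
\begin{equation}
\langle\chi,M\chi\rangle\ge[\nu-1-o(1)]\,\epsilon\,\theta(\ell)^2\ge0 .
\end{equation}
The lowest eigenvalue of $M$ therefore crosses zero at $\Gamma=\sqrt G\,\epsilon\,[1+o(1)]$, which is Eq.~\eqref{eq:rate}.

\end{document}
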